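\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An inequality for nonlinear encoders and the capacity of remote state preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare arbitrary encoders of a known quantum state with linear ones. As an application, we find the capacity of a noisy quantum channel for remote preparation of arbitrary pure states with any given rate of shared entanglement, and we prove an exponential strong converse. This capacity is also the limit, as $d\to\infty$, of the capacities $R^{(d)}$ of Bennett, DiVincenzo, Shor, Smolin, Terhal and Wootters. Without entanglement it equals the quantum capacity.
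\end{abstract}

\section{Introduction}

Bennett, DiVincenzo, Shor, Smolin, Terhal and Wootters \cite{RSP} defined the capacity of a noisy quantum channel for remote state preparation, that is, for sending pure states whose classical description is known to the sender. They computed it when shared entanglement is unlimited. Without entanglement they placed it between the quantum and the classical capacities and pointed out that it may depend on the dimension $d$ of the individual states. We know of no later improvement of these bounds for general channels. Here we determine the capacity in the limit of large $d$, for every rate of entanglement. The difficulty is that the encoder is an arbitrary function of the state. It cannot be applied to one half of an entangled pair, which is how converse theorems for quantum communication begin.

We first fix notation. All Hilbert spaces are finite-dimensional, $|A|:=\dim A$, $AB:=A\otimes B$, and logarithms are to base $2$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ is the Schatten norm. Identity factors in tensor products are usually omitted. The marginal on $A$ of an operator $\rho$ is $\rho_A$, and for a vector $\Psi$ we write $\Psi_A:=(\Psi\Psi^*)_A$. The letter $H$ stands for the von Neumann entropy, and
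$$
I(C\rangle B):=H(B)-H(CB),\qquad I(C:B):=H(C)+I(C\rangle B).
$$
A channel is a completely positive trace preserving map. The quantum, classical and entanglement-assisted classical capacities of a channel $\N$ from $A$ to $B$ are denoted by $Q(\N)$, $C_{\rm cl}(\N)$ and $C_{\rm ea}(\N)$. Standard facts about these notions can be found in \cite{W}.

Suppose that the two parties use $\N$ $n$ times and share a maximally entangled state of Schmidt rank $K$. Let $B_0$, $|B_0|=K$, be the receiver's half. By acting on her half the sender can produce exactly those states $\rho$ on $B_0A^n$ for which $\rho_{B_0}=1/K$. Thus a {\it protocol} with parameters $(n,K,d,k)$, $d\ge2$, is specified by its decoder, a channel $\D$ from $B_0B^n$ to $(\C^d)^{\otimes k}$. With $\Lambda:=\D\circ(\id\otimes\N^{\otimes n})$, the best fidelity for a target $u$ is
\begin{equation}\label{1.1}
f(u):=\max\{\langle u,\Lambda(\rho)u\rangle:\ \rho\ge0,\ \rho_{B_0}=1/K\}.
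\end{equation}
Let $f_{\min}$ be the minimum of $f(u_1\otimes\dots\otimes u_k)$ over unit vectors $u_j\in\C^d$, and let $\bar f$ be its mean over independent uniformly distributed $u_j$.

For $E\ge0$ the capacity $R^{(d)}(\N,E)$ is the supremum of $0$ and of those $r$ for which there is a sequence of protocols with the given $d$ and with
$$
n\to\infty,\qquad k\log d\ge rn,\qquad \log K\le En,\qquad f_{\min}\to1.
$$
If instead we take $k=1$ and let $d$ grow with $n$, we obtain the capacity $R^{(\infty)}(\N,E)$ for preparation of arbitrary pure states. Restricting the targets to a subspace shows that $R^{(\infty)}\le R^{(d)}$.

The capacity of \cite{RSP} is $R^{(d)}(\N,0)$. It was shown there that
\begin{equation}\label{1.2}
Q(\N)\le R^{(d)}(\N,0)\le C_{\rm cl}(\N),
\end{equation}
that the first inequality can be strict for $d=2$, and that unlimited entanglement raises the capacity to $C_{\rm ea}(\N)$. More is known for noiseless channels. An arbitrary pure state can be prepared at the asymptotically optimal cost of one bit and one ebit per qubit \cite{BHLSW}, or of half a qubit and half an ebit per qubit \cite{HHL}. See \cite{Har} for further constructions.

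Define
$$
G_n(e):=\sup_\rho\min\{I(C:B^n),\ I(C\rangle B^n)+e\},\qquad
G(\N,E):=\sup_n\frac{G_n(nE)}{n}.
$$
Here $\rho$ runs over all states, pure or mixed, on $CA^n$ with arbitrary $C$, and the entropies are those of $(\id\otimes\N^{\otimes n})(\rho)$. We prove that for every channel and every $E\ge0$
\begin{equation}\label{1.3}
R^{(\infty)}(\N,E)=\lim_{d\to\infty}R^{(d)}(\N,E)=G(\N,E).
\end{equation}
The coherent information $I(C\rangle B^n)$ is convex in $\rho$, and purifying $\rho$ does not decrease $I(C:B^n)$. Hence the formulas for $Q$ and $C_{\rm ea}$ (see \cite{D,BSST}) give
\begin{equation}\label{1.4}
G(\N,0)=Q(\N),\qquad G(\N,E)\le\min\{Q(\N)+E,\ C_{\rm ea}(\N)\},
\end{equation}
and $G(\N,E)=C_{\rm ea}(\N)$ for $E\ge\log|A|$. In particular, the lower bound in (\ref{1.2}) is asymptotically exact for every channel. Like the formula for $Q$, formula (\ref{1.3}) is regularized. We do not find the exact value of $R^{(d)}$ for a fixed $d$.

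Section 2 contains the main new step, an inequality that bounds $\bar f$ by the fidelity of entanglement generation under a semidefinite constraint. In Section 3 we combine it with the polynomial approximation method of Beigi and Tomamichel \cite{BT} and obtain the upper bounds. In Section 4 we assemble a matching protocol from known ones and evaluate (\ref{1.3}) for the erasure channel.

\section{A comparison inequality}

In this section $\Lambda$ is an arbitrary channel from $B_0A$ to $(\C^d)^{\otimes k}$, where $|B_0|=K$ and $d\ge2$. The quantities $f$ and $\bar f$ are defined as above. For $J\subset\{1,\dots,k\}$ let $\Lambda_J$ be $\Lambda$ followed by the trace over the factors outside $J$. Let $A_J$ be a copy of $(\C^d)^{\otimes J}$, and let $\Phi_J:=d^{-|J|/2}\sum_i e_i\otimes e_i$ be the maximally entangled vector in $A_J\otimes(\C^d)^{\otimes J}$. Put
$$
F_J:=\max_\rho\,\langle\Phi_J,(\id\otimes\Lambda_J)(\rho)\Phi_J\rangle,
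$$
where the maximum is over the operators $\rho$ on $A_JB_0A$ such that
$$
\rho\ge0,\qquad \tr\rho\le1,\qquad \|\rho_{A_JB_0}\|\le1/K.
$$
The last condition will replace the requirement that $\rho_{B_0}$ in (\ref{1.1}) be the same for all targets.

\begin{Theorem}\label{T2.1}
There is an absolute constant $c_0$ such that
$$
\bar f\le(c_0p)^k\max_J d^{|J|-k}F_J,\qquad
p:=\max\Big\{2,\ \frac1k\log(d^kK|A|)\Big\}.
$$
\end{Theorem}

\begin{proof}
For operators $X_1,\dots,X_d$ between the same two spaces set
$$
\row(X_i):\ \sum_i e_i\otimes x_i\mapsto\sum_iX_ix_i,\qquad
\col(X_i):\ x\mapsto\sum_ie_i\otimes X_ix.
$$
Let $\gamma=(\gamma_1,\dots,\gamma_d)$ be a standard complex Gaussian vector, $\E|\gamma_i|^2=1$. The noncommutative Khintchine inequality (see \cite{LP} and \cite[Section 9.8]{P}) says that for $p\ge2$, with an absolute constant $c_1$,
\begin{equation}\label{2.1}
\E\Big\|\sum_i\gamma_iX_i\Big\|_p^2\le
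c_1p\max\{\|\row(X_i)\|_p^2,\ \|\col(X_i)\|_p^2\}.
\end{equation}
Iterating (\ref{2.1}) is a standard device \cite{HP,BLNH}, and Gaussian averages were used in \cite{S} for converse bounds on identification. We need a version of (\ref{2.1}) that respects the constraint on the marginal.

Let $|C|\ge K$. For an operator $Y\ge0$ on $C$ put
$$
w(Y):=\max\{\tr\sigma Y:\ 0\le\sigma\le1/K,\ \tr\sigma\le1\}.
$$
This functional is positively homogeneous and subadditive, $w(1)=1$, and $w(Y)\le\tr Y/K$. For an operator $X$ from $CA$ to any Hilbert space define
\begin{align*}
\mu(X)&:=\max\{\tr X\rho X^*:\ \rho\ge0,\ \tr\rho\le1,\ \rho_C\le1/K\},\\
\nu(X)&:=\inf_{Y>0}\|XY^{-1/2}\|_p^2\,w(Y).
\end{align*}
The weight $Y$ acts on $C$ only, as in Pisier's vector-valued Schatten norms \cite{P1}. Call $Y>0$ {\it admissible} for $X$ if $\|XY^{-1/2}\|_p\le1$. Then $\nu(X)$ is the infimum of $w(Y)$ over admissible $Y$. Any operator larger than an admissible one is admissible. Taking the sum of two admissible weights, we get
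\begin{equation}\label{2.2}
\nu(X'+X'')\le4\big(\nu(X')+\nu(X'')\big).
\end{equation}
We also have
\begin{equation}\label{2.3}
\mu(X)\le\nu(X)\le|CA|^{2/p}\mu(X).
\end{equation}
Indeed, an admissible $Y$ satisfies $X^*X\le Y\otimes1_A$, which gives the first inequality. By semidefinite duality (both programs are strictly feasible), there are $\lambda\ge0$ and $Y_0\ge0$ with
$$
X^*X\le(\lambda+Y_0)\otimes1_A,\qquad \lambda+\tr Y_0/K=\mu(X).
$$
For $\tau>0$ the weight $Y:=\tau+\lambda+Y_0$ has $\|XY^{-1/2}\|\le1$ and $w(Y)\le\tau+\mu(X)$. This gives the second inequality.

\begin{Lemma}\label{L2.1}
Let $X_1,\dots,X_d$ be operators from $CA$ to a common Hilbert space and let $p\ge\max\{2,\log d\}$. Then, with an absolute constant $c_2$,
$$
\E\,\nu\Big(\sum_i\gamma_iX_i\Big)\le c_2p\,\big[\nu(\row(X_i))+\nu(\col(X_i))\big].
$$
In $\nu(\row(X_i))$ the role of $C$ is played by $\C^d\otimes C$, and $K$ is unchanged.
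\end{Lemma}

\begin{proof}
Let $Y_r$ be admissible for $T:=\row(X_i)$ and let $Y_c$ be admissible for $\col(X_i)$. Write $a:=w(Y_r)$ and $T=T_0Y_r^{1/2}$, so that $\|T_0\|_p\le1$. Let $\Pi$ project onto $K$ orthonormal eigenvectors of $Y_r$ with the largest eigenvalues. Taking $\sigma=\Pi/K$ in the definition of $w$, we see that
\begin{equation}\label{2.4}
\tr\Pi Y_r\le Ka,\qquad \|(1-\Pi)Y_r\|\le a.
\end{equation}
Split $X_i=X_i'+X_i''$, where $\row(X_i')=T\Pi$ and $\row(X_i'')=T(1-\Pi)$.

For the first part we let the weight depend on $\gamma$. Given $z\in\C^d$, define
$$
\Sigma(z):C\to\C^d\otimes C,\qquad \Sigma(z)x:=(\Pi Y_r)^{1/2}(z\otimes x).
$$
Then $\sum_iz_iX_i'=T_0\Sigma(z)$, and $\tau+\Sigma(z)^*\Sigma(z)$ is admissible for this operator whenever $\tau>0$. The operator
$$
\bar Y:=\E\,\Sigma(\gamma)^*\Sigma(\gamma)=\sum_i\Sigma(e_i)^*\Sigma(e_i)
$$
has trace $\tr\Pi Y_r\le Ka$. Therefore
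\begin{equation}\label{2.5}
\E\,\nu\Big(\sum_i\gamma_iX_i'\Big)\le\tr\bar Y/K\le a.
\end{equation}

For the second part we use the fixed weight $Y:=a+\bar Y+Y_c$ on $C$. It satisfies $w(Y)\le2a+w(Y_c)$. Since $Y\ge a$, (\ref{2.4}) gives
$$
\|\row(X_i''Y^{-1/2})\|_p\le a^{-1/2}\|T_0Y_r^{1/2}(1-\Pi)\|_p\le1.
$$
Since $Y\ge\bar Y$, the operator $\col(\Sigma(e_i))Y^{-1/2}$ is a contraction. The identity $\col(X_i')=(1_d\otimes T_0)\col(\Sigma(e_i))$ now shows that
$$
\|\col(X_i'Y^{-1/2})\|_p\le\|1_d\otimes T_0\|_p\le d^{1/p}\le2.
$$
Since $Y\ge Y_c$, we have $\|\col(X_iY^{-1/2})\|_p\le1$. Hence $\|\col(X_i''Y^{-1/2})\|_p\le3$. Applying (\ref{2.1}) to the operators $X_i''Y^{-1/2}$, we obtain
\begin{equation}\label{2.6}
\E\,\nu\Big(\sum_i\gamma_iX_i''\Big)\le9c_1p\,\big(2a+w(Y_c)\big).
\end{equation}
The lemma follows from (\ref{2.2}), (\ref{2.5}) and (\ref{2.6}) on taking the infimum over $Y_r$ and $Y_c$.
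\end{proof}

We return to the theorem. Let $V:B_0A\to(\C^d)^{\otimes k}\otimes Z$ be a Stinespring isometry of $\Lambda$. For $i\in\{1,\dots,d\}^k$ put $V_i:=(e_i^*\otimes1_Z)V$, and set
$$
X(z^1,\dots,z^k):=\sum_iz^1_{i_1}\cdots z^k_{i_k}V_i.
$$
Take $C=B_0$. By (\ref{1.1}) and (\ref{2.3}),
$$
f(u_1\otimes\dots\otimes u_k)\le\nu\big(X(\bar u_1,\dots,\bar u_k)\big).
$$
Let $\gamma^1,\dots,\gamma^k$ be independent copies of $\gamma$. The direction of $\gamma$ is uniform and independent of its length, $\E\|\gamma\|^2=d$, and $\nu$ is homogeneous of degree two. So
$$
\bar f\le d^{-k}\,\E\,\nu\big(X(\gamma^1,\dots,\gamma^k)\big).
$$

Apply Lemma \ref{L2.1} to $\gamma^k$ with the other vectors fixed. The resulting row and column are multilinear in $\gamma^1,\dots,\gamma^{k-1}$, so the lemma applies to each of them again. After $k$ steps we have
\begin{equation}\label{2.7}
\bar f\le d^{-k}(c_2p)^k\sum_J\nu(V^J).
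\end{equation}
Here $J$ records the steps at which the row was taken. The role of $C$ in $\nu(V^J)$ is played by $A_JB_0$, and
$$
V^J(e_{i_J}\otimes x)=\sum_{i_{J^c}}e_{i_{J^c}}\otimes V_ix,
\qquad\text{that is,}\qquad
V^J=d^{|J|/2}(\Phi_J^*\otimes1)(1_{A_J}\otimes V).
$$
Consequently $\mu(V^J)=d^{|J|}F_J$. The choice of $p$ gives $|A_JB_0A|\le2^{pk}$, so $\nu(V^J)\le4^kd^{|J|}F_J$ by (\ref{2.3}). Substitution in (\ref{2.7}) proves the theorem with $c_0=8c_2$.
\end{proof}

\begin{Remark}\label{R2.1}
For $k=K=1$ the order of the factor $p$ cannot be improved in general. Let $\Lambda$ read a classical label and prepare the corresponding element of a $1/2$-net of the unit sphere of $\C^d$, where the net has $2^{O(d)}$ elements. Then $p=O(d)$ and $\bar f\ge3/4$, while $F_{\{1\}}\le1/d$.
\end{Remark}

\section{Upper bounds for the capacity}

Theorem \ref{T2.1} produces a code of small fidelity, so a strong converse is needed to exploit it. For $K=1$ the next theorem is a form of the exponential strong converse for the quantum capacity, due to Cheng and Tomamichel \cite{CT} and to Beigi and Tomamichel \cite{BT}. We follow the idea of \cite{BT}, which is to approximate the projection onto the Stinespring image by a polynomial of low degree. The additional task is to retain the bound on the marginal.

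\begin{Theorem}\label{T3.1}
For every channel $\N$ and every $L\ge1$ there is a constant $c=c(\N,L)$ with the following property. Let $n\ge2$, $(\log n)/n\le\delta\le1$, $|A_0|=M\le2^{Ln}$ and $|B_0|=K\le2^{Ln}$. Let $\D$ be a channel from $B_0B^n$ to $\C^M$ and let $\Phi\in A_0\otimes\C^M$ be maximally entangled. Suppose that an operator $\rho\ge0$ on $A_0B_0A^n$ satisfies $\tr\rho\le1$, $\|\rho_{A_0B_0}\|\le1/K$ and
$$
\big\langle\Phi,(\id\otimes\D)(\id\otimes\N^{\otimes n})(\rho)\,\Phi\big\rangle\ge2^{-\delta n}.
$$
Then
$$
\log M\le G_n(\log K)+cn\sqrt\delta\,\log(2/\delta).
$$
\end{Theorem}

\begin{proof}
In this proof $c$ denotes various constants depending only on $\N$ and $L$. Put $C:=A_0B_0$. Let $\xi\in CA^nS$, $|S|=|CA^n|$, be a purification of $\rho$, and let $U:A\to BZ$ be a Stinespring isometry of $\N$. Set
$$
W:=Z^nS,\qquad \Psi:=U^{\otimes n}\xi\in CB^nW,\qquad P:=(UU^*)^{\otimes n}.
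$$
Then $\|\Psi\|\le1$, $P\Psi=\Psi$, and $\log|W|\le cn$.

We first cut out of $\Psi$ a piece with controlled marginals, using only projections that do not act on $C$. Let $V:B_0B^n\to\C^M\otimes B'$ be a Stinespring isometry of $\D$. By assumption there is a unit vector $\phi\in B'W$ such that $\Omega:=V^*(\Phi\otimes\phi)$ satisfies $|\langle\Omega,\Psi\rangle|\ge2^{-\delta n/2}$. The contraction $V^*$ does not act on $A_0W$, so
$$
\Omega_{A_0W}\le M^{-1}1_{A_0}\otimes\phi_W.
$$
Put $\ell:=\lceil\log|W|\rceil$. Let $\Pi_j$ be the spectral projection of $\phi_W$ for the interval $(2^{-j-1},2^{-j}]$ if $0\le j<\ell$, and for $[0,2^{-\ell}]$ if $j=\ell$. In all cases $\rank\Pi_j\le2^{j+1}$. Choose $j$ such that $\Omega':=\Pi_j\Omega$ satisfies
$$
|\langle\Omega',\Psi\rangle|\ge2\eta,\qquad \eta:=\frac{2^{-\delta n/2}}{2(\ell+1)}.
$$
Since $\delta n\ge\log n$, we have $\log(1/\eta)\le c\delta n$. Complementary marginals of a vector have equal norms. Therefore
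$$
\|\Omega'_{B^n}\|\le K\|\Omega'_{B_0B^n}\|=K\|\Omega'_{A_0W}\|\le\kappa,
\qquad \kappa:=2^{-j}K/M.
$$

Let $\Gamma$ be the spectral projection of $\Psi_{B^n}$ for $[0,\kappa/\eta^2]$. The rank of $1-\Gamma$ is at most $\eta^2/\kappa$, so $\|(1-\Gamma)\Omega'\|\le\eta$. Thus $\Theta:=\Gamma\Pi_j\Psi$ satisfies
$$
\|\Theta\|\ge|\langle\Omega',\Theta\rangle|=|\langle\Gamma\Omega',\Psi\rangle|\ge\eta.
$$
As $\Gamma\Pi_j$ is an orthogonal projection and $P\Psi=\Psi$, it follows that
\begin{equation}\label{3.1}
\|P\Theta\|\ge\langle\Psi,\Theta\rangle=\|\Theta\|^2\ge\eta^2.
\end{equation}
By construction,
\begin{equation}\label{3.2}
\|\Theta_C\|\le1/K,\qquad \|\Theta_{B^n}\|\le\kappa/\eta^2,\qquad \rank\Theta_W\le2^{j+1}.
\end{equation}

To bring $\Theta$ back to the range of $P$ we use the following form of the approximation from \cite{BT}.

\begin{Lemma}\label{L3.1}
For $0<\e\le1/3$ there is a contraction $\widetilde P=\sum_{t=1}^TX_t\otimes Y_t$ with $\|\widetilde P-P\|\le\e$. Here $X_t$ and $Y_t$ are contractions on $B^n$ and $Z^n$, respectively, and
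$$
T\le(3|B|^2n/s)^s
$$
for an integer $1\le s\le\min\{n,c_3\sqrt{n\log(1/\e)}\}$, with an absolute constant $c_3$.
\end{Lemma}

\begin{proof}
By the known bound for the approximate degree of the OR function \cite{BCWZ}, for some such $s$ there is a real polynomial $\pi$ of degree at most $s$ with $\pi(0)=1$ and $|\pi(l)|\le\e$ for $l=1,\dots,n$. (For $\e<2^{-n}$ take $s=n$ and interpolate.) Let $P_i$ be $UU^*$ acting on the $i$-th copy of $BZ$, and put
$$
\widetilde P:=\pi\Big(\sum_{i=1}^n(1-P_i)\Big).
$$
Then $\|\widetilde P\|\le1$ and $\|\widetilde P-P\|\le\e$.

The function $\pi(\sum_i(1-x_i)/2)$ on $\{-1,1\}^n$ has degree at most $s$ and is bounded by $1$. So its Fourier--Walsh coefficients $a_J$ satisfy $|a_J|\le1$, and
$$
\widetilde P=\sum_{|J|\le s}a_J\prod_{i\in J}(2P_i-1).
$$
Expanded in the matrix units of $B$, each unitary $2P_i-1$ is a sum of $|B|^2$ tensor products of contractions. The total number of terms is at most $|B|^{2s}\sum_{l\le s}\binom nl\le(3|B|^2n/s)^s$.
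\end{proof}

We apply the lemma with $\e:=\eta^2/(2n)$. Then $\log(1/\e)\le c\delta n$, and
\begin{equation}\label{3.3}
\log T\le cn\sqrt\delta\,\log(2/\delta).
\end{equation}
By (\ref{3.1}), $\|\widetilde P\Theta\|\ge\eta^2/2$. The unit vector $\Xi:=\widetilde P\Theta/\|\widetilde P\Theta\|$ satisfies
$$
\|\Xi_C\|\le\frac4{K\eta^4},\qquad
\|\Xi_{B^n}\|\le\frac{4T^2\kappa}{\eta^6},\qquad
\rank\Xi_W\le2^{j+1}T.
$$
All three bounds come from (\ref{3.2}). The first holds because $\widetilde P$ is a contraction that does not act on $C$. For the second, note that $x\mapsto\|x_{B^n}\|^{1/2}$, the largest Schmidt coefficient of $x$, is a norm, and that $X_t\otimes Y_t$ does not increase it. The third follows in the same way from subadditivity of the Schmidt rank.

Since $\Xi$ is pure, $H(CB^n)=H(W)$. Hence for this state
$$
H(C)\ge\log K-\log\frac4{\eta^4},\qquad
I(C\rangle B^n)\ge\log\frac MK-\log\frac{8T^3}{\eta^6},
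$$
and therefore
\begin{equation}\label{3.4}
\min\{I(C:B^n),\ I(C\rangle B^n)+\log K\}\ge\log M-\log\frac{32T^3}{\eta^{10}}.
\end{equation}

Finally, let $\Xi':=P\Theta/\|P\Theta\|$. Then $\|\Xi-\Xi'\|\le2\e/\eta^2=1/n$. Two states on $\C^m$ at trace distance at most $\tau$ have entropies differing by at most $\tau\log m+1$. So replacing $\Xi$ by $\Xi'$ changes the left side of (\ref{3.4}) by at most $c$. The vector $\Xi'$ lies in the range of $U^{\otimes n}$, which means that $\Xi'_{CB^n}=(\id\otimes\N^{\otimes n})(\rho')$ for a state $\rho'$. Thus for $\Xi'$ the left side of (\ref{3.4}) is at most $G_n(\log K)$. Together with (\ref{3.3}) and $\log(1/\eta)\le c\delta n$, this proves Theorem \ref{T3.1}.
\end{proof}

\begin{Theorem}\label{T3.2}
For every channel $\N$ and every $E\ge0$ there is a constant $c=c(\N,E)$ with the following property. If $0<\delta\le1$ and a protocol with parameters $(n,K,d,k)$, $n\ge2$, satisfies
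$$
\log K\le En,\qquad \bar f\ge2^{-\delta n},\qquad k\log(2+n/k)\le\delta n,
$$
then
$$
\frac{k\log d}{n}\le G(\N,E)+c\sqrt\delta\,\log(2/\delta).
$$
\end{Theorem}

\begin{proof}
For every state $\rho$ we have $\Lambda(\rho)\le\D(1)$. Averaging over the targets gives $\bar f\le K|B|^nd^{-k}$. Hence $\bar f\ge2^{-n}$ implies
\begin{equation}\label{3.5}
k\log d\le Ln,\qquad L:=E+\log|B|+1.
\end{equation}
Apply Theorem \ref{T2.1} with $A^n$ in place of $A$. By (\ref{3.5}), $p\le c(2+n/k)$, and so $(c_0p)^k\le2^{c'\delta n}$ with $c'=c'(\N,E)>0$. Put $\delta':=(c'+1)\delta$. There is a set $J$ with $d^{|J|-k}F_J\ge2^{-\delta'n}$. Neither factor exceeds $1$, so
$$
F_J\ge2^{-\delta'n},\qquad (k-|J|)\log d\le\delta'n.
$$
If $\delta'>1$, the assertion follows from (\ref{3.5}). Let $\delta'\le1$. The function $x\log(2+1/x)$ increases for $x>0$, so $\delta'n\ge\log(2+n)$. Theorem \ref{T3.1} with $M=d^{|J|}$ gives
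$$
|J|\log d\le nG(\N,E)+cn\sqrt{\delta'}\log(2/\delta').
$$
Adding the bound for $(k-|J|)\log d$ finishes the proof.
\end{proof}

\begin{Corollary}\label{C3.1}
For every $r>G(\N,E)$ there is $\delta>0$ such that, for all large $n$, every protocol with $k=1$, $\log d\ge rn$ and $\log K\le En$ has $\bar f<2^{-\delta n}$.
\end{Corollary}

\begin{proof}
Choose $\delta\in(0,1]$ with $c\sqrt\delta\log(2/\delta)<r-G(\N,E)$. For large $n$ we have $\log(2+n)\le\delta n$, and Theorem \ref{T3.2} rules out $\bar f\ge2^{-\delta n}$.
\end{proof}

\begin{Corollary}\label{C3.2}
For $d\ge4$,
$$
R^{(d)}(\N,E)\le G(\N,E)+c(\N,E)\frac{(\log\log d)^{3/2}}{(\log d)^{1/2}}.
$$
\end{Corollary}

\begin{proof}
Consider protocols with $n\to\infty$, $\log K\le En$ and $f_{\min}\to1$. By (\ref{3.5}), eventually $k/n\le L/\log d$. Hence $k\log(2+n/k)\le\delta n$ with $\delta:=2L(\log\log d)/\log d$. If $\delta\le1$, apply Theorem \ref{T3.2}. The finitely many remaining values of $d$ are covered by (\ref{3.5}).
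\end{proof}

\section{A protocol and the capacity formula}

We now show that the bounds of Section 3 are attained. The ingredients of the protocol are known. They are entanglement-assisted quantum coding \cite{DHW} and superdense coding of quantum states \cite{HHL}; see \cite{Har} for related combinations.

Call a pair $(q,e)$ {\it attainable} for $\N$ if the following holds for every $\e>0$ and all large $n$. Using $\N$ $n$ times and a maximally entangled state of Schmidt rank at most $2^{(e+\e)n}$, the parties can implement a channel $\mathcal T$ on $\C^M$, $\log M\ge(q-\e)n$, whose entanglement fidelity $\langle\Phi,(\id\otimes\mathcal T)(\Phi\Phi^*)\Phi\rangle$ is at least $1-\e$. By time sharing, attainable pairs form a convex set. The first part of the next theorem is the Lloyd--Shor--Devetak theorem (see \cite{D}). The second is the father protocol of Devetak, Harrow and Winter \cite{DHW}.

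\begin{Theorem}\label{T4.1}
Let $\rho$ be a state on $CA$, and let $I:=I(C:B)$ and $I_c:=I(C\rangle B)$ be evaluated on $(\id\otimes\N)(\rho)$. Then the pair $(\max\{I_c,0\},0)$ is attainable, with no shared entanglement at all. The pair $(I/2,\ I/2-I_c)$ is also attainable.
\end{Theorem}

These results are usually stated for pure $\rho$. For mixed $\rho$ take a purification on $CAS$ and apply them to the channel $\N\circ\tr_S$. Our main result is the following.

\begin{Theorem}\label{T4.2}
For every channel $\N$ and every $E\ge0$,
$$
R^{(\infty)}(\N,E)=\lim_{d\to\infty}R^{(d)}(\N,E)=G(\N,E).
$$
\end{Theorem}

\begin{proof}
In view of Corollaries \ref{C3.1} and \ref{C3.2} and the inequality $R^{(\infty)}\le R^{(d)}$, we need only prove $R^{(\infty)}\ge G$. It suffices to show, in the notation of Theorem \ref{T4.1}, that
\begin{equation}\label{4.1}
R^{(\infty)}(\N,E)\ge\min\{I,\ I_c+E\},
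\end{equation}
since this can be applied to $\N^{\otimes l}$ and $lE$ for every $l$.

There is an attainable pair $(q,e)$ with
\begin{equation}\label{4.2}
e\le E,\qquad q+\min\{q,E-e\}\ge\min\{I,\ I_c+E\}.
\end{equation}
For $E=0$ take the first pair of Theorem \ref{T4.1}. Let $E>0$ and put $e_0:=I/2-I_c$. If $E\ge e_0$, take the second pair. If $E<e_0$, mix the second and the first pairs with weights $\theta:=E/e_0$ and $1-\theta$. This gives $e=E$ and
$$
q\ge\theta(I_c+e_0)+(1-\theta)I_c=I_c+E.
$$

Fix a small $\e>0$ and let $\mathcal T$ and $M$ correspond to $(q,e)$. Put
$$
M':=\max\big\{1,\ \lfloor2^{(\min\{q,E-e\}-2\e)n}\rfloor\big\}.
$$
Then $M'=1$ or $M'\le2^{-\e n}M$. Let $u$ be a uniformly distributed unit vector in $\C^M\otimes\C^{M'}$, and let $\sigma_u$ be its marginal on the second factor. The standard formula $\E\tr\sigma_u^2=(M+M')/(MM'+1)$ gives
$$
\E\|\sigma_u-1/M'\|_1^2\le M'\,\E\tr\sigma_u^2-1\le2^{-\e n}.
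$$
By Uhlmann's theorem and the Fuchs--van de Graaf inequality, there is a unit vector $v=v(u)$ with $\sigma_v=1/M'$ and $\|u-v\|^2\le\|\sigma_u-1/M'\|_1$.

The sender turns an additional maximally entangled state of Schmidt rank $M'$ into $v$ by an isometry on her half. She then sends the factor $\C^M$ through $\mathcal T$. Thus
$$
f(u)\ge\langle u,(\mathcal T\otimes\id)(uu^*)u\rangle-\|u-v\|.
$$
The mean of the first term is at least the entanglement fidelity of $\mathcal T\otimes\id$, which equals that of $\mathcal T$. Hence $\bar f\ge1-2\e$ for large $n$.

It remains to pass from the mean to the minimum. By (\ref{1.1}), $u\mapsto f(u)^{1/2}$ is a seminorm on $\C^{MM'}$. It is bounded by $\|u\|$, and its mean over the unit sphere is at least $\bar f$. We use Milman's form of Dvoretzky's theorem (see \cite[Chapter 7]{AS}): if a seminorm on $\C^m$ is bounded by the Euclidean norm and has spherical mean $b\ge1/2$, then it is at least $b-\e$ on the unit sphere of some complex subspace of dimension at least $c(\e)m$, where $c(\e)>0$.

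Let the receiver test whether the output lies in such a subspace and replace it by a fixed state of the subspace if it does not. We obtain a protocol with $k=1$, $d\ge c(\e)MM'$ and $f_{\min}\ge(1-3\e)^2$. By (\ref{4.2}) its rate is at least $\min\{I,I_c+E\}-4\e$ for large $n$. It uses no entanglement if $E=0$, and at most $(E+\e)n$ ebits if $E>0$. In the latter case we run the construction with $E-\e$ in place of $E$. Letting $\e\to0$ proves (\ref{4.1}).
\end{proof}

Theorem \ref{T4.2} and (\ref{1.4}) give the answer for the original setting of \cite{RSP}.

\begin{Corollary}\label{C4.1}
For every channel, $R^{(\infty)}(\N,0)=\lim_{d\to\infty}R^{(d)}(\N,0)=Q(\N)$.
\end{Corollary}

The next two remarks show that the limit cannot be dispensed with.

\begin{Remark}\label{R4.1}
For every $d\ge2$ there is a channel with $Q(\N)=0$ and $R^{(d)}(\N,0)\ge\log d$. So the vanishing of $R^{(d)}$ for purely classical channels, noted in \cite{RSP}, extends to all channels with $Q=0$ only in the limit.
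\end{Remark}

\begin{proof}
Let $A$ be the symmetric subspace of $\C^d\otimes\C^d$ and let $\N$ be the trace over the second factor. This channel coincides with its complementary channel, so $Q(\N)=0$. The input $u\otimes u$ produces the output $u$ exactly.
\end{proof}

\begin{Remark}\label{R4.2}
Let $\N$ transmit one qubit and one classical bit without noise. Then $R^{(d)}(\N,0)>1=Q(\N)$ for every $d\ge2$.
\end{Remark}

\begin{proof}
We use a variant of the low-entanglement protocol of \cite{RSP}. Choose $\e>0$ so small that, for all $m$, at most $d^{m/2}$ words in $\{1,\dots,d\}^m$ have no more than $2\e m$ letters different from $1$. Fix a finite set of unitaries such that every unit vector in $\C^d$ is mapped by one of them to a vector $v$ with $|\langle e_1,v\rangle|^2\ge1-\e$.

The sender rotates the first $m=\lfloor\theta k\rfloor$ states in this way and announces the unitaries. For a small $\theta>0$ this costs at most $\frac12k\log d$ bits. By Chebyshev's inequality, the product of the rotated states lies in the span of the above words up to a uniformly vanishing error. So $(1-\theta/2)k\log d+O(\log d)$ uses of $\N$ suffice.
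\end{proof}

We end with an example in which the regularization can be removed. It also shows that the inequality in (\ref{1.4}) can be strict.

\begin{Corollary}\label{C4.2}
Let $\N$ be the qubit erasure channel that delivers its input with probability $t$. Then
$$
R^{(\infty)}(\N,E)=
\begin{cases}
\min\{2t-1+E,\ 2t\},&1/2\le t\le1,\\[4pt]
\min\Big\{E,\ \dfrac{t(1-2t+E)}{1-t},\ 2t\Big\},&0\le t<1/2.
\end{cases}
$$
\end{Corollary}

\begin{proof}
For this channel $Q=\max\{2t-1,0\}$ and $C_{\rm ea}=2t$ (see \cite{W}). A maximally entangled input has $(I,I_c)=(2t,2t-1)$. With (\ref{1.4}), this settles the case $t\ge1/2$.

Let $t<1/2$. A classical code achieving the capacity, with the message stored in $C$, gives in the limit $(I,I_c)=(t,0)$ per use. Using maximally entangled inputs on a fraction $\theta$ of the uses and such a code on the rest, we get $(t(1+\theta),-\theta(1-2t))$. The lower bound follows by taking $\theta=0$ for $E\le t$, $\theta=(E-t)/(1-t)$ for $t\le E\le1$, and $\theta=1$ for $E\ge1$.

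For the upper bound put $\beta:=t/(1-2t)$. We claim that every input satisfies
\begin{equation}\label{4.3}
I(C:B^n)+\beta I(C\rangle B^n)=H(B^n)-H(B^n|C)-\beta H(C|B^n)\le tn.
\end{equation}
Let $h$ be the entropy of the erasure pattern. Then $H(B^n)\le h+tn$. Conditional entropy is concave, so it is enough to check that $H(B^n|C)+\beta H(C|B^n)\ge h$ for pure inputs. For such an input let $g(x)$ be the expected entropy of a random set of the input qubits, each included independently with probability $x$. By strong subadditivity $g$ is concave. By purity,
$$
H(B^n|C)+\beta H(C|B^n)-h=\beta\big[g(1-t)-g(t)\big]-\big[g(1)-g(1-t)\big].
$$
The right side is nonnegative by concavity, which proves (\ref{4.3}). Bounding a minimum by a weighted mean, we obtain
$$
G(\N,E)\le\frac{t+\beta E}{1+\beta}=\frac{t(1-2t+E)}{1-t}.
$$
The other two upper bounds are contained in (\ref{1.4}).
\end{proof}

\end{document}
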